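\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\title[Positive elements of a coideal subalgebra]
{Positive elements of a coideal subalgebra in $U_q(\mathfrak{g})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbf{f}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ui}{U^{\imath}}
\newcommand{\Nq}{\mathbb{N}[q,q^{-1}]}
\newcommand{\Zq}{\mathbb{Z}[q,q^{-1}]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
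\begin{abstract}
We ask which coideal subalgebras of a quantum group are compatible with the
positivity of canonical bases. For a symmetric Kac--Moody algebra and an
arbitrary right coideal subalgebra, we show that every element with
non-negative coefficients in Lusztig's canonical basis is a polynomial in
elements of degree at most one, and we determine the latter. Hence the coideal
subalgebra of a quantum symmetric pair has no basis of such elements if a black
vertex of its Satake diagram is adjacent to a white one. For all such diagrams
of finite type, we show that the generators cannot act by non-negative matrices
in any basis of a generic simple module, and that no change of signs makes the
structure constants of the stable $\imath$-canonical basis non-negative. In
types $ADE$, the expansion of the $\imath$-canonical basis in the canonical
basis has coefficients of both signs.
\end{abstract}

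\maketitle

\section{Introduction}

In~\cite{Lus90,Lus93}, Lusztig proved that the canonical basis of the negative
half of a quantum group $U=U_q(\g)$ of symmetric type has structure constants
in $\Nq$. For the modified form $\dot U$ in types $ADE$, the same property was
proved by Webster~\cite{Web15}, who identified the canonical basis with the
classes of indecomposable $1$-morphisms in the $2$-category of Khovanov, Lauda
and Rouquier. In~\cite{FH26}, Fang and He obtained positivity theorems for
$\dot U$ and for tensor products in all symmetric types.

Quantum analogues of Lie subalgebras are usually coideal subalgebras. Those
attached to symmetric pairs were constructed by Letzter~\cite{Let99} and
Kolb~\cite{Kol14} from Satake diagrams, and the pair is called quasi-split if
the diagram has no black vertex. Bao and Wang~\cite{BW18a,BW18b} constructed
$\imath$-canonical bases for all pairs of finite type. In~\cite{Shi14},
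Shigechi studied the subalgebra of $U_q(\mathfrak{sl}_2)$ generated by
$E+qFK^{-1}+K^{-1}$. He showed that the transition between the two kinds of
dual canonical bases and the action of the generator are positive, and he
determined the eigenvalues of the generator. In quasi-split type AIII,
positivity was proved for the multiplication by Li and Wang~\cite{LW18}, for
the coaction by Fan and Li~\cite{FL21}, and for the transition matrix by
Bao~\cite{Bao25}. Shen~\cite{She26} proved positivity of the multiplication and
of the action in type AI. Wang~\cite{Wan23} conjectured positivity for all
quasi-split pairs of type $ADE$, and Brundan, Wang and Webster~\cite{BWW25}
categorified the quasi-split pairs of symmetric type. None of these results
covers black vertices. Minus signs occur there in explicit formulas (see
\cite[Appendix A]{BW18b}), but such formulas do not tell whether another
normalization, another basis or other generators would remove them.

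In this paper, we prove that they cannot be removed. Our main result
(Theorem~\ref{thm-main}) concerns an arbitrary right coideal subalgebra $C$ in
symmetric Kac--Moody type: an element of $C$ which is positive with respect to
the canonical basis of $\dot U$ is a polynomial in elements of $C$ of degree at
most one. If $C$ is spanned by positive elements, it is therefore generated by
its Cartan part and by elements
\[
F_i+sK_i^{-1},\qquad E_iK_i^{-1}+sK_i^{-1},\qquad
F_i+cE_{\sigma i}K_i^{-1}+sK_i^{-1},
\]
where $\sigma$ is an involution of a subdiagram. Thus positivity alone forces
the shape of the generators of a quasi-split pair. For Satake diagrams of
finite type with a black vertex adjacent to a white one, we then disprove
positivity of the transition matrix (Theorem~\ref{thm-transition}, types
$ADE$), of the action in arbitrary bases (Theorem~\ref{thm-action}), and of the
multiplication (Corollary~\ref{cor-mult}). These results rule out additive
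categorifications of the simple modules in which the generators act by
functors. They do not rule out categorifications by complexes, and we do not
address Wang's conjecture itself.

Our use of the comultiplication to separate Cartan factors and to extract
leading terms follows Letzter~\cite{Let02}, Heckenberger and Kolb~\cite{HK11}
and Vocke~\cite{Voc18}. The eigenvalue argument rests on Kostant's results on
regular and cyclic elements~\cite{Kos59,Kos63}.

Sections~\ref{Sec:QG} and~\ref{Sec:CB} set up quantum groups, coideal
subalgebras and their canonical bases. Section~\ref{Sec:Pos} contains the main
theorem. Section~\ref{Sec:Tr} treats the transition matrix. In
Section~\ref{Sec:Eig}, we analyze the eigenvalues of a sum of generators and
deduce the results on the action and the multiplication. Two technical lemmas
are deferred to Appendix~\ref{Sec:app}.

\section{\texorpdfstring{Quantum group $U_q(\g)$}{Quantum group Uq(g)}}
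\label{Sec:QG}

\subsection{Quantum group}
We fix a Cartan datum $I$ and an $X$-regular, $Y$-regular root datum as
in~\cite{Lus93}, and write $P$ and $P^\vee$ for its lattices. In finite type,
$P$ is the weight lattice. We regard $\mathbb{N}[I]$ as the set of sums of
simple roots $\alpha_i$. Let $h_i\in P^\vee$ be the multiple of the $i$-th
simple coroot with $\langle h_i,\alpha_j\rangle=(\alpha_i,\alpha_j)$. The datum
is \emph{symmetric} if $(\alpha_i,\alpha_i)=2$ for all $i$.

The quantum group $U$ over $\mathbb{Q}(q)$ has generators $E_i,F_i$ and $K_h$,
$h\in P^\vee$. We put $K_i=K_{h_i}$ and denote by $U^0$ the span of the $K_h$.
The $K_h$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
Let $\ff=\bigoplus_\nu\ff_\nu$ be Lusztig's algebra with generators $\theta_i$.
It has skew derivations with $r_i(\theta_j)={}_ir(\theta_j)=\delta_{ij}$ and
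\[
r_i(fg)=q^{(\alpha_i,|g|)}r_i(f)g+fr_i(g),\qquad
{}_ir(fg)={}_ir(f)g+q^{(\alpha_i,|f|)}f\,{}_ir(g).
\]
Up to non-zero scalars, $r_i$ and ${}_ir$ are adjoint to right and left
multiplication by $\theta_i$ for a form which is non-degenerate on each
$\ff_\nu$ \cite[1.2]{Lus93}.

Put $G_i:=E_iK_i^{-1}$. We write $f^-$, $f^+$ and $f^G$ for the images of
$f\in\ff$ under the homomorphisms sending $\theta_i$ to $F_i$, $E_i$ and $G_i$.
On $\ff_\nu$, the last two differ by a Cartan factor and a power of $q$ which
depend only on $\nu$. We call the $F_i$ and $G_i$ \emph{letters}. For a letter
$x$ with index $i$, put $h_x=h_i$ and $K_x=K_i$. Then
\begin{equation}\label{eq-letters}
\Delta(x)=x\otimes K_x^{-1}+1\otimes x,\qquad
G_iF_j-q^{(\alpha_i,\alpha_j)}F_jG_i\in U^0.
\end{equation}

A \emph{content} is a finite multiset of letters. We also write it as
$\gamma=(\nu,\nu')$, where $\nu$ records the $F_i$ and $\nu'$ the $G_i$.
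Contents are ordered by inclusion. Let $|\gamma|$ be the number of letters in
$\gamma$, $h_\gamma$ the sum of their $h_x$, and
$A_\gamma:=\ff_\nu^-\ff_{\nu'}^G$. The triangular decomposition and
(\ref{eq-letters}) give
\begin{equation}\label{eq-coproduct}
U=\bigoplus_{\gamma,h}A_\gamma K_h,\qquad
\Delta(A_\gamma K_h)\subset\bigoplus_{\delta\le\gamma}
A_\delta K_h\otimes A_{\gamma-\delta}K_{h-h_\delta}.
\end{equation}
Let $u_\gamma$ be the component of $u\in U$ in $A_\gamma U^0$. The
\emph{support} of $u$ is the set of $\gamma$ with $u_\gamma\neq0$, and $\deg u$
is the maximum of $|\gamma|$ on the support. We say that $u$ \emph{involves}
$x$ if $x$ occurs in a content in the support. The degree defines an algebra
filtration $U_{\le d}$. The elements involving only letters from a given set
form a subalgebra.

We say that the elements of $A_\gamma K_h$ have \emph{label} $h-h_\gamma$. This
is a grading of $U$ as a vector space. For a letter $x$, let $\varphi_x$ be the
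linear form with $\varphi_x(xK_h)=1$ for all $h$ which vanishes on
$A_\gamma U^0$ for $\gamma\neq x$. We put $D_x:=(1\otimes\varphi_x)\Delta$, and
$D_{\xx}:=D_{x_1}\cdots D_{x_m}$ for a word $\xx=x_1\cdots x_m$.

\begin{lemma}\label{lemma-D}
\leavevmode
\begin{enumerate}
\item A right coideal of $U$ is graded by labels and stable under all $D_x$.
\item We have $D_x(uK_h)=D_x(u)K_h$. For $f\in\ff_\nu$ and $g\in\ff_{\nu'}$,
\[
D_{F_j}(f^-g^G)=({}_jrf)^-g^G,\qquad
D_{G_j}(f^-g^G)=q^{-(\alpha_j,\nu+\nu'-\alpha_j)}f^-(r_jg)^G.
\]
\item If $0\neq a\in A_\gamma$, then $D_{\xx}a\neq0$ for some word $\xx$ of
content $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection onto the label $l$ is $(1\otimes\varphi)\Delta$, where $\varphi$
takes the coefficient of $K_l$ in the decomposition (\ref{eq-coproduct}). This
gives (1). For (2), expand the comultiplication of a word and keep the terms
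with one letter in the second factor. The powers of $q$ arise when this letter
is moved to the left of the factors $K_x^{-1}$. Part (3) follows from (2) and
the non-degeneracy of the form on $\ff$.
\end{proof}

For $\lambda\in P$, we have
\[
\dot U1_\lambda=U\Big/\sum_hU(K_h-q^{\langle h,\lambda\rangle})
=\bigoplus_\gamma A_\gamma1_\lambda.
\]
We use the same terminology for its elements. By Lemma~\ref{lemma-D}(2), the
operators $D_x$ act on $\dot U1_\lambda$ and remove $x$ from the content.

\subsection{Coideal subalgebras}
Let $C$ be a right coideal subalgebra, so that $\Delta(C)\subset C\otimes U$.
Then $C\cap U^0$ is spanned by the $K_h$ with $h$ in a submonoid $\Lambda$ of
$P^\vee$. Adjoining their inverses does not change any of the spaces
$C1_\lambda$ (Lemma~\ref{lemma-app2}). \emph{We therefore always assume that
$\Lambda$ is a group.}

Let $(I_\bullet,\tau)$ be a Satake diagram, that is, an admissible pair
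\cite{Kol14}. The vertices in $I_\bullet$ are black and the others are white.
Let $w_\bullet$ be the longest element for $I_\bullet$, and
$\theta:=-w_\bullet\tau$ the resulting involution of $P$ and $P^\vee$. It fixes
$\alpha_j$ and $h_j$ for black $j$. The right coideal subalgebra $\Ui$ is
generated by the $K_h$ with $\theta h=h$, by $E_j$ and $B_j:=F_j$ for black
$j$, and by
\[
B_i:=F_i+\varsigma_iT_{w_\bullet}(E_{\tau i})K_i^{-1}+\kappa_iK_i^{-1}
\]
for white $i$. Here $T_w$ is Lusztig's automorphism $T''_{w,1}$.

\begin{defn}
A white vertex is \emph{linked} if it is adjacent to a black vertex.
\end{defn}

A connected diagram has a linked vertex unless it is quasi-split or $\Ui=U$.
We allow all parameters $\varsigma_i\in\pm q^{\mathbb{Z}}$ and $\kappa_i\in\Zq$
admitted in~\cite{BW18b}; see also \cite[Section 3.2]{Wat23}. Those conditions
imply that $\kappa_i=0$ for linked $i$, and that
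\begin{equation}\label{eq-sign}
\varsigma_{\tau i}(1)=(-1)^{\hgt(w_\bullet\alpha_i)-1}\varsigma_i(1).
\end{equation}
By \cite[Propositions 6.1 and 6.2]{Kol14},
\begin{equation}\label{eq-Kolb}
\Ui\cap\ff^+U^0\ \text{ is generated by the $E_j$ $(j\in I_\bullet)$ and the
$K_h$ $(\theta h=h)$.}
\end{equation}
The elements of $P_\imath:=P/(1-\theta)P$ are called $\imath$-weights. The
generator $B_k$ shifts $\imath$-weights by the class of $-\alpha_k$. The
modified form $\dot{U}^\imath$ has idempotents $1_\zeta$, $\zeta\in P_\imath$.

\section{\texorpdfstring{Canonical bases of $U$ and $\Ui$}
{Canonical bases of U and Ui}}
\label{Sec:CB}

\subsection{Canonical bases}
Let $\BB$ be the canonical basis of $\ff$. Let $L(\lambda)$ be the simple
integrable module with highest weight vector $\eta_\lambda$. We denote by
$\psi$ the bar involutions of $U$ and $L(\lambda)$. The canonical basis of
$\dot U1_\lambda$ consists of elements $b\diamondsuit_\lambda b'$ with
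$b,b'\in\BB$ \cite[Theorem 25.2.1]{Lus93}. We index it so that
\begin{equation}\label{eq-leading}
b\diamondsuit_\lambda b'\in b^-b'^+1_\lambda+
\bigoplus_{\delta<(|b|,|b'|)}A_\delta1_\lambda ;
\end{equation}
see Lemma~\ref{lemma-app1}.

\begin{defn}
An element of $\dot U1_\lambda$ is \emph{positive} if its coefficients in the
canonical basis lie in $\Nq$.
\end{defn}

\begin{theorem}\label{thm-known}
Let the Cartan datum be symmetric.
\begin{enumerate}
\item \textup{(Lusztig \cite[Theorem 14.4.13]{Lus93})} For $b\in\BB$, both
$r_i(b)$ and ${}_ir(b)$ are $\Nq$-linear combinations of $\BB$.
\item \textup{(Fang and He \cite[Theorem 0.2]{FH26})} Left multiplication by
$E_i$ or $F_i$ preserves the set of positive elements.
\end{enumerate}
\end{theorem}

For positive combinations, ``some word'' in Lemma~\ref{lemma-D}(3) becomes
``every word''.

\begin{lemma}\label{lemma-every}
Let the Cartan datum be symmetric, and let $a\in A_\gamma$ be a non-zero
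$\Nq$-linear combination of elements $b^-b'^G$ with $b,b'\in\BB$. Then
$D_{\xx}a\neq0$ for every word $\xx$ of content $\gamma$.
\end{lemma}
\begin{proof}
Let $b\in\BB$ have weight $\nu=\sum_i\nu_i\alpha_i$. For a sequence
$(i_1,\ldots,i_m)$ of weight $\nu$, consider the linear forms
$r_{i_1}\cdots r_{i_m}$ and ${}_{i_1}r\cdots{}_{i_m}r$ on $\ff_\nu$. On a
monomial in the $\theta_i$, each of them takes a value which specializes to
$\prod_i\nu_i!$ at $q=1$. The element $b$ is a combination of monomials with
coefficients regular at $q=1$. Hence the values of all these forms on $b$ agree
at $q=1$. They lie in $\Nq$ by Theorem~\ref{thm-known}(1), and one of them is
non-zero. Therefore all of them are non-zero. By Lemma~\ref{lemma-D}(2),
$D_{\xx}a$ is a non-empty sum of non-zero elements of $\Nq$.
\end{proof}

\subsection{\texorpdfstring{$\imath$-Canonical bases}{i-Canonical bases}}
In this subsection the Cartan datum is of finite type.

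\begin{theorem}[Balagovi\'c and Kolb~\cite{BK19}, Bao and Wang~\cite{BW18b}]
\label{thm-BW}
\leavevmode
\begin{enumerate}
\item There is a formal sum $\Upsilon=\sum_{\mu}\Upsilon_\mu^+$ with
$\Upsilon_\mu\in\ff_\mu$ and $\Upsilon_0=1$ such that
$B_k\Upsilon=\Upsilon\psi(B_k)$ for all $k\in I$. If $\Upsilon_\mu\neq0$, then
$\theta\mu=-\mu$.
\item For each canonical basis vector $b$ of $L(\lambda)$, there is a unique
vector
\[
b^\imath=b+\sum_{b'}t_{b,b'}\,b',\qquad t_{b,b'}\in q^{-1}\mathbb{Z}[q^{-1}],
\]
fixed by $\psi_\imath:=\Upsilon\circ\psi$. The sum runs over the canonical basis
vectors of higher weight.
\end{enumerate}
\end{theorem}

The vectors $b^\imath$ form the $\imath$-canonical basis of $L(\lambda)$. The
algebra $\dot{U}^\imath$ also has an $\imath$-canonical basis
$\dot{\BB}^\imath$ \cite[Theorem 6.17]{BW18b}.

\begin{theorem}[Watanabe~\cite{Wat23}]\label{thm-Wat}
The parameters can be chosen so that, for every dominant $\lambda$, the map
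$\dot{U}^\imath\to L(\lambda)$, $u\mapsto u\eta_\lambda$, sends a subset of
$\dot{\BB}^\imath$ bijectively onto the $\imath$-canonical basis and the
remaining elements to zero.
\end{theorem}

We call parameters with this property \emph{stable}.

\section{Positive elements of a coideal subalgebra}
\label{Sec:Pos}

Throughout this section the Cartan datum is symmetric, and $C$ is a right
coideal subalgebra. We put $C^1:=C\cap U_{\le1}$ and denote by $C'$ the
subalgebra generated by $C^1$. Both are right coideals.

\subsection{Elements of degree one}

\begin{prop}\label{prop-linear}
There are a set $\mathcal{L}_0$ of letters, a subset $S\subset I$ and an
injection $\sigma:S\to I$ with the following properties.
\begin{enumerate}
\item The right $(C\cap U^0)$-module $C^1$ is generated by $1$ and by elements
\begin{equation}\label{eq-linear}
x+s_xK_x^{-1}\quad(x\in\mathcal{L}_0),\qquad
Y_i=F_i+c_iE_{\sigma i}K_i^{-1}+s_iK_i^{-1}\quad(i\in S),
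\end{equation}
with scalars $s_x$, $s_i$ and $c_i\neq0$.
\item For $i\in S$, the letters $F_i$ and $G_{\sigma i}$ are not in
$\mathcal{L}_0$. Moreover $h_{\sigma i}-h_i\in\Lambda$, and
$\alpha_i+\alpha_{\sigma i}$ vanishes on $\Lambda$.
\item The map $\sigma$ extends to an involution of the subdiagram
$S\cup\sigma S$.
\end{enumerate}
\end{prop}
\begin{proof}
The space $C^1$ is graded by labels, and also by weights under conjugation by
the $K_h$, $h\in\Lambda$. Take an element which is homogeneous for both:
\[
y=\sum_xa_x\,xK_{l+h_x}+sK_l.
\]
If $a_x\neq0$, then $D_xy=a_xK_{l+h_x}\in C$, so $l+h_x\in\Lambda$. If $y$
involves two letters $x$ and $x'$, then $h_x-h_{x'}$ lies in $\Lambda$, and it
pairs to zero with the difference of their weights. Since
$(\alpha_i-\alpha_j,\alpha_i-\alpha_j)>0$ for $i\neq j$, we conclude:
\[
(*)\qquad\text{$y$ involves at most one $F_i$ and at most one $G_j$.}
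\]
After right multiplication by a unit of $C\cap U^0$, a non-zero $y$ becomes $1$,
or $x+sK_x^{-1}$, or $F_i+cE_jK_i^{-1}+sK_i^{-1}$ with $c\neq0$.

Let $\mathcal{L}_0$ be the set of letters arising in the second case. Suppose
that in the third case one of $F_i,G_j$ lies in $\mathcal{L}_0$. By
subtraction, so does the other, and $y$ is not needed as a generator. Consider
the remaining elements of the third kind. If two of them share a letter, we
cancel that letter. The result is again homogeneous, and by $(*)$ it involves
no letter, since none of the letters in question lies in $\mathcal{L}_0$. Hence
$i$ determines $j=:\sigma i$ and $c$, and $j$ determines $i$. This proves (1)
and (2).

For $i,k\in S$, part (2) gives
$(\alpha_{\sigma k}-\alpha_k,\alpha_i+\alpha_{\sigma i})=0$. We add and subtract
the same equation with $i$ and $k$ exchanged, and obtain
\[
(\alpha_{\sigma i},\alpha_{\sigma k})=(\alpha_i,\alpha_k),\qquad
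(\alpha_i,\alpha_{\sigma k})=(\alpha_{\sigma i},\alpha_k).
\]
If $k=\sigma i\in S$, the second equation forces $\sigma k=i$. So the rule
$\sigma(\sigma i):=i$ is consistent, and the two equations give (3).
\end{proof}

Let $\mathcal{L}:=\mathcal{L}_0\cup\{F_i,G_{\sigma i}\mid i\in S\}$. The
elements of $C'$ involve only letters from $\mathcal{L}$.

\subsection{Positive elements}

\begin{theorem}\label{thm-main}
For every $\lambda\in P$, all positive elements of $C1_\lambda$ lie in
$C'1_\lambda$.
\end{theorem}

The proof needs two lemmas. Choose a set $R$ of representatives of
$P^\vee/\Lambda$, and let $C_R$ be the sum of the components of $C$ with label
in $R$.

\begin{lemma}\label{lemma-degree}
The map $C_R\to C1_\lambda$, $u\mapsto u1_\lambda$, is bijective and preserves
the degree. In particular, an element of $C1_\lambda$ of degree at most one lies
in $C^11_\lambda$.
\end{lemma}
\begin{proof}
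Right multiplication by $K_h$ shifts labels by $h$, so the map is surjective.
Let $u\in C$ have label $l\in R$, and let $\gamma$ be in its support with
$|\gamma|=\deg u$. By Lemma~\ref{lemma-D}, some $D_{\xx}u\in C$ is a non-zero
multiple of $K_{l+h_\gamma}$. Thus $l+h_\gamma\in\Lambda$, and $\gamma$
determines $l$. It follows that each component of top degree of an element of
$C_R$ lies in a single space $A_\gamma K_h$. Such a component does not vanish in
$\dot U1_\lambda$.
\end{proof}

\begin{lemma}\label{lemma-generate}
Let $v\in C1_\lambda$ have degree $d$, and suppose that its components of degree
$d$ involve only letters from $\mathcal{L}$. Then $\deg(v-v')<d$ for some
$v'\in C'1_\lambda$.
\end{lemma}
\begin{proof}
Let $s(\gamma)$ be the number of letters $F_i$, $i\in S$, in a content $\gamma$.
Put $\mathcal{J}:=\sum_{j\in\sigma S}\theta_j\ff$, and let
$M=\bigoplus M_\nu$ be the orthogonal complement of $\mathcal{J}$ in $\ff$.

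\emph{Step 1.} Let $\gamma=(\nu,\nu')$ maximize $s$ among the contents of size
$d$ in the support of $v$. We claim that
\begin{equation}\label{eq-step1}
v_\gamma\in\ff_\nu^-M_{\nu'}^G1_\lambda.
\end{equation}
The pairing of $g\in\ff$ with $\theta_j\theta_{k_2}\cdots\theta_{k_m}$ is a
non-zero multiple of $r_jr_{k_2}\cdots r_{k_m}(g)$. Hence, if (\ref{eq-step1})
fails, there are $i\in S$ and a word $\xx$ of content $\gamma-G_{\sigma i}$ such
that $y:=D_{\xx}v$ involves $G_{\sigma i}$. The element $y$ has degree one, so
it lies in $C^11_\lambda$ by Lemma~\ref{lemma-degree}. By
Proposition~\ref{prop-linear}, it also involves $F_i$. Then
$\gamma-G_{\sigma i}+F_i$ is in the support of $v$, against the choice of
$\gamma$.

\emph{Step 2.} We define a graded subalgebra $N$ of $\ff$ by
\[
N_\nu:=\{g\in\ff_\nu\mid g^G\in C'+U_{\le\hgt\nu-1}\}.
\]
For $g\in N_\nu$, we choose $g'\in C'$ with $g'-g^G\in U_{\le\hgt\nu-1}$. Step
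1 applied to $g'1_\lambda$ shows that $N\subset M$. We claim that $N_\nu=M_\nu$
whenever $\nu$ is supported on $I^+:=\{j\mid G_j\in\mathcal{L}\}$.

Clearly $\theta_j\in N$ if $G_j\in\mathcal{L}_0$. Let $k\in S$, $j=\sigma k$ and
$g\in N_\nu$. By (\ref{eq-letters}), the element
$F_kg^G-q^{-(\alpha_k,\nu)}g^GF_k$ lies in $U_{\le\hgt\nu}$. Modulo this space,
we therefore have
\[
Y_kg'-q^{-(\alpha_k,\nu)}g'Y_k\equiv
c_kq^{(\alpha_j-\alpha_k,\nu)}
\bigl(\theta_jg-q^{-(\alpha_j,\nu)}g\theta_j\bigr)^GK_jK_k^{-1}.
\]
Since $K_jK_k^{-1}$ is a unit of $C'$, we get
$\theta_jg-q^{-(\alpha_j,\nu)}g\theta_j\in N$, and so
$g\theta_j\in N+\mathcal{J}$. Thus $N+\mathcal{J}$ contains $1$ and is stable
under right multiplication by $\theta_j$ for all $j\in I^+$. For $\nu$ supported
on $I^+$, this gives
\[
\dim N_\nu\ge\dim\ff_\nu-\dim\mathcal{J}_\nu=\dim M_\nu,
\]
which proves the claim.

\emph{Step 3.} For $F_i\in\mathcal{L}_0$, we also write $Y_i$ for the generator
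$F_i+s_{F_i}K_i^{-1}$. By Steps 1 and 2, $v_\gamma$ is a sum of elements
$F_{i_1}\cdots F_{i_n}g^G1_\lambda$ with $F_{i_k}\in\mathcal{L}$ and
$g\in N_{\nu'}$. Each of them differs from
\[
Y_{i_1}\cdots Y_{i_n}g'1_\lambda\in C'1_\lambda
\]
by terms of degree less than $d$ and by terms of degree $d$ with a smaller value
of $s$. We subtract these elements of $C'1_\lambda$ from $v$, for all $\gamma$
as in Step 1. Either the degree drops, or the hypothesis is preserved and the
maximum of $s$ in degree $d$ drops. The lemma follows by induction on this
maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $u\in C1_\lambda$ be positive. If $u$ involves only letters from
$\mathcal{L}$, repeated use of Lemma~\ref{lemma-generate} gives
$u\in C'1_\lambda$. We assume that it involves another letter and derive a
contradiction.

Let $e(\gamma)$ be the number of letters of $\gamma$ outside $\mathcal{L}$. Let
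$\Gamma$ be the set of contents $(|b|,|b'|)$ such that
$b\diamondsuit_\lambda b'$ occurs in $u$. Choose $\gamma\in\Gamma$ for which the
pair $(e(\gamma),|\gamma|)$ is lexicographically largest. By
(\ref{eq-leading}), every content in the support of $u$ is contained in one from
$\Gamma$. Hence $e(\gamma)\ge1$, and no content in the support has a larger
pair. Also, $\gamma$ is maximal in $\Gamma$ for inclusion. Therefore $u_\gamma$
is a non-zero $\Nq$-linear combination of elements $b^-b'^G1_\lambda$.

Take a letter $x\notin\mathcal{L}$ of $\gamma$ and any word $\xx$ of content
$\gamma-x$. Put $v:=D_{\xx}u\in C1_\lambda$. Lemma~\ref{lemma-every} gives
$D_xD_{\xx}u_\gamma\neq0$, so the component $v_x$ is non-zero. If $\delta$ is in
the support of $v$, then $\delta+\gamma-x$ is in the support of $u$. By the
choice of $\gamma$, either $e(\delta)=0$ or $|\delta|=1$.

So all components of $v$ of degree at least two involve only letters from
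$\mathcal{L}$. As long as $\deg v\ge2$, Lemma~\ref{lemma-generate} lets us lower
the degree by subtracting an element of $C'1_\lambda$. This preserves the
property just stated and does not change $v_x$. We end with an element of
$C1_\lambda$ of degree one which involves $x$. By Lemma~\ref{lemma-degree} it
lies in $C^11_\lambda$, whence $x\in\mathcal{L}$, a contradiction.
\end{proof}

\begin{cor}\label{cor-class}
If $C1_\lambda$ is spanned by positive elements for one $\lambda\in P$, then $C$
is generated by $C\cap U^0$ and the elements~\eqref{eq-linear}. Conversely,
suppose that $C$ has such generators with all scalars in $\Nq$. Then
$C1_\lambda$ is spanned by positive elements for every $\lambda$.
\end{cor}
\begin{proof}
Theorem~\ref{thm-main} gives $C1_\lambda=C'1_\lambda$. By
Lemma~\ref{lemma-degree} for $C$ and for $C'$, we get $C_R=C'_R$, and so $C=C'$.
For the converse, a product of generators applied to $1_\lambda$ is positive by
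Theorem~\ref{thm-known}(2).
\end{proof}

\begin{example}
In $U_q(\mathfrak{sl}_3)$, the elements $F_1$ and $F_1F_2-qF_2F_1$ generate a
right coideal subalgebra $C$. Here $\mathcal{L}=\{F_1\}$, so the positive
elements of $C1_\lambda$ lie in $\mathbb{Q}(q)[F_1]1_\lambda$.
\end{example}

\subsection{Quantum symmetric pairs}

\begin{theorem}\label{thm-QSP}
A positive element of $\Ui1_\lambda$ involves neither $F_i$ nor $G_i$ for any
linked vertex $i$. If there is a linked vertex, then $\Ui1_\lambda$ is not
spanned by positive elements for any $\lambda$. If there is none and the
parameters lie in $\Nq$, then it is so spanned for every $\lambda$.
\end{theorem}
\begin{proof}
Take $C=\Ui$, and let $i$ be linked. By (\ref{eq-Kolb}), we have
$G_i\notin\mathcal{L}_0$. If $F_i\in\mathcal{L}_0$, then
$B_i-F_i-s_{F_i}K_i^{-1}$ lies in $\Ui\cap\ff^+U^0$ and involves $G_{\tau i}$,
which again contradicts (\ref{eq-Kolb}).

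All letters with a black index belong to $\mathcal{L}_0$. So $k$ and $\sigma k$
are white for $k\in S$. For black $j$ we have $h_j\in\Lambda$, and
Proposition~\ref{prop-linear}(2) gives
$(\alpha_j,\alpha_k)+(\alpha_j,\alpha_{\sigma k})=0$. Both terms are
non-positive, so neither $k$ nor $\sigma k$ is linked.

Thus $F_i,G_i\notin\mathcal{L}$, and Theorem~\ref{thm-main} gives the first
assertion. The second follows because $B_i1_\lambda$ involves $F_i$. Without
linked vertices, $T_{w_\bullet}$ fixes every white $E_k$, and
Corollary~\ref{cor-class} applies.
\end{proof}

\begin{remark}
In types $ADE$ and in characteristic zero, the positive elements are the classes
of the $1$-morphisms of the Khovanov--Lauda--Rouquier $2$-category~\cite{Web15}.
Corollary~\ref{cor-class} thus restricts every coideal subalgebra which is
spanned by such classes.
\end{remark}

\section{\texorpdfstring{Expansion of $\imath$-canonical bases}
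{Expansion of i-canonical bases}}
\label{Sec:Tr}

\begin{theorem}\label{thm-transition}
Consider a Satake diagram of type $ADE$ with a linked vertex. Let all
$\langle h_k,\lambda\rangle$ be sufficiently large, and let $\xi$ be the
canonical basis vector of lowest weight in $L(\lambda)$. Then both positive and
negative integers occur among the coefficients of the polynomials $t_{\xi,b}$,
even for $b$ in a single weight space.
\end{theorem}
\begin{proof}
Let $i$ be linked and put $I':=I_\bullet\cup\{i,\tau i\}$. Suppose that
$\Upsilon_\mu=0$ for all non-zero $\mu\in\mathbb{N}[I']$. The terms of
$B_i\Upsilon=\Upsilon\psi(B_i)$ with weights in $\mathbb{Z}[I']$ then give
$B_i=\psi(B_i)$. This is false, as $\psi(K_i^{-1})=K_i$. So we can choose a
minimal non-zero $\mu\in\mathbb{N}[I']$ with $\Upsilon_\mu\neq0$.

We have $\theta\mu=-\mu$. Since $\theta$ fixes the black roots and coroots,
$\mu$ contains $\alpha_i$ or $\alpha_{\tau i}$, and $(\alpha_j,\mu)=0$ for all
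black $j$. Choose a black $j$ adjacent to a white vertex occurring in $\mu$. Then
$(\alpha_j,\mu)=0$ forces $\alpha_j$ to occur in $\mu$. The element $F_j$
commutes with $\Upsilon_\mu^+$, so the commutation formula
\cite[Proposition 3.1.6]{Lus93} yields
\begin{equation}\label{eq-rj}
r_j(\Upsilon_\mu)=0.
\end{equation}

For $\lambda$ large and $\nu\le\mu$, the map $b\mapsto b^+\xi$ is a bijection
from $\BB\cap\ff_\nu$ onto the canonical basis of the corresponding weight space
\cite[Theorem 14.4.11 and Proposition 21.1.2]{Lus93}. Write
$\xi^\imath=\sum_\nu y_\nu^+\xi$ with $y_\nu\in\ff_\nu$ and $y_0=1$. By the
minimality of $\mu$, invariance under $\psi_\imath$ gives
$y_\nu=\overline{y_\nu}$ for $0<\nu<\mu$, and
\[
y_\mu-\overline{y_\mu}=\Upsilon_\mu.
\]
We have $y_\mu=\sum_{b\in\BB}\sum_{n\ge1}a_{b,n}q^{-n}b$, where the integers
$a_{b,n}$ are the coefficients of $t_{\xi,b^+\xi}$. With
$[n]=(q^n-q^{-n})/(q-q^{-1})$, we obtain
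\[
\Upsilon_\mu=-(q-q^{-1})\sum_{b,n}a_{b,n}[n]\,b.
\]
If the non-zero $a_{b,n}$ all had the same sign, then $\Upsilon_\mu$ would be a
multiple of a non-zero $\Nq$-linear combination of $\BB$.
Lemma~\ref{lemma-every}, for a word ending in $G_j$, would give
$r_j(\Upsilon_\mu)\neq0$. This contradicts (\ref{eq-rj}).
\end{proof}

\begin{example}\label{ex-AII}
Consider $(\mathfrak{sl}_4,\mathfrak{sp}_4)$, with $I_\bullet=\{1,3\}$ and
$\tau=\mathrm{id}$. Here $\mu=\alpha_1+2\alpha_2+\alpha_3$, and one finds
\[
\pm y_\mu=q^{-1}\bigl(\theta_2^{(2)}\theta_1\theta_3
+\theta_1\theta_2^{(2)}\theta_3+\theta_3\theta_2^{(2)}\theta_1
+\theta_1\theta_3\theta_2^{(2)}\bigr)
-q^{-2}\theta_2\theta_1\theta_3\theta_2 .
\]
The five monomials form the canonical basis of $\ff_\mu$.
\end{example}

\section{Eigenvalues and the action of the generators}
\label{Sec:Eig}

In this section the Satake diagram is of any finite type, not necessarily simply
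laced, and $i$ is a linked vertex. Let $J$ consist of $i$, $\tau i$ and the
connected components of $I_\bullet$ adjacent to them.

\subsection{Action on simple modules}

\begin{defn}
The module $L(\lambda)$ is \emph{positive} if it has a basis in which the matrix
of each $B_k$, $k\in J$, has entries in $\Nq$. It is \emph{positive up to signs}
if it has a basis of $\imath$-weight vectors such that, for each $k\in J$ and
$\zeta\in P_\imath$, one of the two operators $\pm B_k1_\zeta$ has entries in
$\Nq$.
\end{defn}

The basis is not required to be related to any canonical basis.

\begin{theorem}\label{thm-action}
\leavevmode
\begin{enumerate}
\item The weights $\lambda$ for which $L(\lambda)$ is positive lie in a finite
union of hyperplanes.
\item There is a non-empty open cone in the dominant chamber such that, for all
but finitely many weights $\lambda$ in it, $L(\lambda)$ is not positive up to
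signs.
\end{enumerate}
\end{theorem}

The proof takes place at $q=1$. Let $\g$ be the complex semisimple Lie algebra,
with Chevalley generators $e_k,f_k$ and Killing form $\beta$. Let
$\mathfrak{t}_{\mathbb{R}}$ be the real span of the coroots. The $\Zq$-form of
$L(\lambda)$ specializes to the simple $\g$-module $V(\lambda)$. For $k\in J$,
the operator $B_k$ specializes to
\[
b_k:=f_k\quad(k\text{ black}),\qquad
b_k:=f_k+\varsigma_k(1)\,T(e_{\tau k})\quad(k\text{ white}),
\]
where the automorphism $T$ of $\g$ is the specialization of $T_{w_\bullet}$. We
put $X:=\sum_{k\in J}b_k$.

\begin{lemma}\label{lemma-X}
We have $\beta(b_k,b_l)=0$ for all $k,l\in J$, and $X$ is not nilpotent.
\end{lemma}
\begin{proof}
For white $k\in J$, the vertex $\tau k$ is linked. So $T(e_{\tau k})$ is a root
vector for a positive root which is not simple. The first assertion follows.

We next construct an involution fixing $X$. Let $\omega$ be the automorphism of
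$\g$ which exchanges $e_k$ and $f_k$. At $q=1$ we have $\omega T\omega=T^{-1}$
and $\tau T=T\tau$, and $T(e_{\tau j})=-f_j$ for black $j$
\cite[Chapter 37]{Lus93}. Let $t$ be the element of the adjoint torus with
$\alpha_j(t)=-1$ for black $j$ and $\alpha_k(t)=\varsigma_k(1)=\pm1$ for white
$k$. Put $\vartheta:=T\tau\omega\circ\mathrm{Ad}(t)$. It fixes $f_j$ for black
$j$. For white $k$, equation (\ref{eq-sign}) says that $\mathrm{Ad}(t)$
multiplies $T(e_{\tau k})$ by $\varsigma_k(1)$. Hence $\vartheta$ exchanges
$f_k$ and $\varsigma_k(1)T(e_{\tau k})$. It acts on the Cartan subalgebra by
$\theta$. So $\vartheta$ is an involution which fixes $X$ and restricts to a
non-trivial involution of the subalgebra $\g_J$.

The diagram $J$ is connected, has real rank one, and contains a black vertex. By
the classification (see \cite[Table 1]{BW18b}), it is of type
$\mathrm{AII}_3$, AIV, BII, CII, DII or FII. The element $X$ is the sum of
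$\sum_{k\in J}f_k$ and positive root vectors, so it is regular in
$\g_J$~\cite{Kos63}.

In types AIV, BII, CII and FII, the involution $\vartheta$ of $\g_J$ is inner.
The centralizer of a regular nilpotent element in the adjoint group is
unipotent~\cite{Kos63} and contains no element of order two. So $X$ is not
nilpotent.

In types $\mathrm{AII}_3$ and DII, we have $\tau i=i$, and $w_\bullet\alpha_i$ is
the highest root of $\g_J$. Then $X$ is a cyclic element in the sense of Kostant,
and it is semisimple and non-zero \cite[Section 6]{Kos59}.
\end{proof}

\begin{lemma}\label{lemma-trace}
There is a monomial $w=\prod_{k\in J}b_k^{m_k}\in U(\g)$ such that
$\sum_km_k\alpha_k$ vanishes in $P_\imath$ and
\[
\tr(w^2;V(\lambda))<0
\]
for all but finitely many weights $\lambda$ in a non-empty open subcone of the
dominant chamber.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-X}, there is a homogeneous invariant polynomial $p$ on $\g$,
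of degree $d\ge1$, with $p(X)\neq0$. Let $\prod a_k^{m_k}$ be the
lexicographically leading monomial of the non-zero polynomial
$p(\sum_ka_kb_k)$. This defines $w$, with the factors in any fixed order. Since
$p$ is invariant under the torus, the product $\prod b_k^{m_k}\in S(\g)$ has a
non-zero component of weight zero. The weights of all its components are
congruent to $-\sum m_k\alpha_k$ in $P_\imath$, so this class vanishes.

Let $m:=\prod b_k^{2m_k}\in S^{2d}(\g)$, and let $m^\natural$ be its average over
the compact form of the adjoint group. The monomial $\prod a_k^{2m_k}$ occurs in
$p(\sum a_kb_k)^2$. So $m$ pairs non-trivially with the invariant polynomial
$p^2$, and $m^\natural\neq0$.

We regard $S(\g)$ as the ring of polynomials on $\g$, and weights as elements of
$\mathfrak{t}_{\mathbb{R}}$, by means of $\beta$. Let $z$ be the average of
$w^2\in U(\g)$ over the same group. It is central, has symbol $m^\natural$, and
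has the same trace as $w^2$ on every $V(\lambda)$. The Harish-Chandra
homomorphism gives
\begin{equation}\label{eq-HC}
\frac{\tr(w^2;V(\lambda))}{\dim V(\lambda)}
=m^\natural(\lambda)+(\text{a polynomial in $\lambda$ of degree}<2d).
\end{equation}
The traces are integers, so $m^\natural$ is real on $\mathfrak{t}_{\mathbb{R}}$.

Let $\mathfrak{u}\supset\mathfrak{t}_{\mathbb{R}}$ be $\sqrt{-1}$ times the
compact real form of $\g$. The form $\beta$ is positive definite on
$\mathfrak{u}$ and defines an invariant Gaussian measure. By Wick's formula, the
mean of $m$ is a sum of products of numbers $\beta(b_k,b_l)$. It is zero by
Lemma~\ref{lemma-X}. Hence $m^\natural$ is a non-zero polynomial with mean zero
on $\mathfrak{u}$. Every element of $\mathfrak{u}$ is conjugate to one in the
closed dominant chamber. So $m^\natural$ is negative at some point of that
chamber, and by continuity at an interior point. In a small closed cone around
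this point, (\ref{eq-HC}) is negative for all large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-action}]
(1) The semisimple part of $X$ is conjugate to an element
$H=H_1+\sqrt{-1}H_2$ with $H_1,H_2\in\mathfrak{t}_{\mathbb{R}}$. By
Lemma~\ref{lemma-X}, we have $H\neq0$ and $\beta(H,H)=\beta(X,X)=0$. Therefore
$H_2\neq0$.

Suppose that $L(\lambda)$ is positive. We compute the characteristic polynomial
of $\sum_{k\in J}B_k$ in the given basis and in the canonical basis, and put
$q=1$. This shows that $X$ has the same eigenvalues on $V(\lambda)$ as a matrix
with non-negative entries. By the Perron--Frobenius theorem, the spectral radius
$\rho$ is an eigenvalue.

The eigenvalues are the numbers $\nu(H)$, for the weights $\nu$ of $V(\lambda)$.
Each $\nu$ is a convex combination of the weights $g\lambda$, with $g$ in the
Weyl group. As $\rho$ is an extreme point of the disc of radius $\rho$, we get
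$\rho=(g\lambda)(H)$ for some $g$. Hence $\lambda$ lies on the hyperplane
$(g\lambda)(H_2)=0$.

(2) Suppose that $L(\lambda)$ is positive up to signs. Let $W=\prod B_k^{m_k}$
be the lift of the monomial in Lemma~\ref{lemma-trace}. It preserves the
$\imath$-weight spaces. Each $W1_\zeta$ is a product of operators
$B_k1_{\zeta'}$, so it has entries in $\Nq$ up to an overall sign. It follows
that
\[
\tr(W^2;L(\lambda))=\sum_\zeta\tr\bigl((W1_\zeta)^2\bigr)\in\Nq.
\]
At $q=1$ this gives $\tr(w^2;V(\lambda))\ge0$, which fails for the weights
described in Lemma~\ref{lemma-trace}.
\end{proof}

\begin{example}
In the setting of Example~\ref{ex-AII}, the element $X$ acts on $\mathbb{C}^4$ as
a cyclic shift with $X^4=\pm1$, the sign depending on $\varsigma_2$. If $X^4=-1$,
it has no real eigenvalue. If $X^4=1$, its non-zero eigenvalues on
$\bigwedge^2\mathbb{C}^4$ are $\pm1\pm\sqrt{-1}$. So one of these two modules is
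not positive. The same sign is familiar from the cyclic symmetry of the totally
non-negative Grassmannian~\cite{Pos06}.
\end{example}

\subsection{Structure constants}

\begin{cor}\label{cor-mult}
Consider a Satake diagram of finite type with a linked vertex, and stable
parameters. There are no signs $\epsilon(u)=\pm1$ such that the basis
$\{\epsilon(u)u\mid u\in\dot{\BB}^\imath\}$ has all its structure constants for
multiplication in $\Nq$.
\end{cor}
\begin{proof}
We first note that $B_k1_\zeta\in\dot{\BB}^\imath$ for $k\in J$. The elements of
$\dot{\BB}^\imath$ are characterized by sending
$v=\eta_{w_\bullet\lambda}\otimes\eta_\mu$ to the corresponding
$\imath$-canonical basis vectors for large $\lambda$ and $\mu$
\cite[Theorem 6.17]{BW18b}. Here $\eta_{w_\bullet\lambda}\in L(\lambda)$ is the
canonical basis vector of weight $w_\bullet\lambda$. The vector $B_kv=F_kv$ is a
canonical basis vector fixed by $\psi_\imath$, so it is $\imath$-canonical.

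Suppose that such signs exist. By Theorem~\ref{thm-Wat}, the non-zero vectors
$\epsilon(u)u\eta_\lambda$ form a basis of $L(\lambda)$ consisting of
$\imath$-weight vectors. The matrix entries of $\epsilon(B_k1_\zeta)B_k1_\zeta$
in this basis are structure constants. Hence every $L(\lambda)$ is positive up to
signs, contrary to Theorem~\ref{thm-action}(2).
\end{proof}

\appendix
\section{}
\label{Sec:app}

\begin{lemma}\label{lemma-app1}
The canonical basis of $\dot U1_\lambda$ satisfies~\eqref{eq-leading}.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda''-\lambda'$ with $\lambda',\lambda''$ large and dominant.
Let $\xi$ be the generator of the simple module of lowest weight $-\lambda'$, and
put $\eta=\eta_{\lambda''}$ and $v=\xi\otimes\eta$. We assign the content
$(|f|,|g|)$ to the vector $g^+\xi\otimes f^-\eta$.

By the formula for $\Delta$, the vector $f^-g^+v$ equals
$g^+\xi\otimes f^-\eta$ plus vectors of strictly smaller content. Thus
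$\bigoplus_{\delta<\gamma}A_\delta1_\lambda$ maps onto the span of the vectors of
content less than $\gamma$. Moreover, $u\mapsto uv$ is injective in any
prescribed range of degrees once $\lambda'$ and $\lambda''$ are large.

The terms of positive degree of the quasi-$R$-matrix strictly lower the content.
Hence the construction in \cite[24.3]{Lus93} gives a canonical basis vector which
equals $b'^+\xi\otimes b^-\eta$ plus vectors of strictly smaller content. This
vector is $(b\diamondsuit_\lambda b')v$ by \cite[Theorem 25.2.1]{Lus93}. The
assertion follows from the previous paragraph.
\end{proof}

\begin{lemma}\label{lemma-app2}
Let $C$ be any right coideal subalgebra and $\Lambda_0:=\{h\mid K_h\in C\}$. Then
$\widetilde C:=\bigcup_{h\in\Lambda_0}CK_{-h}$ is a right coideal subalgebra with
$\widetilde C1_\lambda=C1_\lambda$ for all $\lambda$. Its intersection with $U^0$
is the group algebra of the subgroup generated by $\Lambda_0$.
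\end{lemma}
\begin{proof}
The union is directed, and only closure under multiplication needs an argument.
Let $c\in C$ and $h\in\Lambda_0$. Write $c=\sum_{k=1}^nc_k$ with
$K_hc_k=z_kc_kK_h$ and distinct scalars $z_k$. For $0\le a<n$, we have
\[
K_h^acK_h^{n-1-a}=\sum_kz_k^ac_kK_h^{n-1}\in C.
\]
The Vandermonde determinant shows that $c_kK_h^{n-1}\in C$ for each $k$.
Therefore $K_{-h}c=\sum_kz_k^{-1}c_kK_{-h}$ lies in $\widetilde C$.
\end{proof}

\end{document}
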